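\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{figure}{section}

\newcommand{\rt}{\operatorname{rt}}
\newcommand{\ptc}{\Pi_2^{\mathrm{P}}}
\newcommand{\RN}{\textsc{routing-number}}
\newcommand{\RTIME}{\textsc{routing-time}}
\newcommand{\FLEX}{\textsc{flexible}}

\begin{document}

\title{The Complexity of the Routing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place one pebble on each vertex of a connected graph $G$. A routing step selects a matching and swaps the two pebbles on each of its edges. The routing number $\rt(G)$, introduced by Alon, Chung, and Graham, is the least $k$ such that every permutation of the pebbles can be carried out in $k$ steps.

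Routing a given permutation optimally is known to be NP-hard. We settle the complexity of the routing number itself: deciding whether $\rt(G)\le k$ is $\ptc$-complete, and it remains so for every fixed $k\ge 53$. Moreover, it is $\ptc$-hard to approximate $\rt(G)$ within any factor less than $55/53$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected graph with one pebble on each vertex, and let $\pi$ be a permutation of $V(G)$. The pebble that starts on $v$ has \emph{destination} $\pi(v)$. A \emph{step} selects a matching of $G$, possibly empty, and swaps the pebbles at the two ends of each selected edge. A \emph{routing} of $\pi$ is a sequence of steps that brings every pebble to its destination, and $\rt(G,\pi)$ is the least number of steps in such a sequence. The \emph{routing number} of $G$ is
\[
\rt(G)=\max_{\pi}\rt(G,\pi).
\]
Alon, Chung, and Graham \cite{ACG} introduced this parameter as a model of communication in a network of processors. It also measures the depth needed to permute qubits by swap gates on a quantum device \cite{CSU}.

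\begin{description}
\item[Notational Conventions] Graphs are finite, simple, and undirected. Steps are numbered from $1$, and \emph{time} $j$ is the moment just after step $j$. A \emph{placement} is a bijection from the pebbles to the vertices. Each step undoes itself, so a routing read backwards is a routing of the inverse permutation.
\end{description}

Much of the work on $\rt(G)$ gives bounds for particular graphs. It is shown in \cite{ACG} that complete graphs have routing number at most $2$, that the $d$-dimensional hypercube has routing number at most $2d-1$, and that every connected graph on $n$ vertices has routing number at most $3n$. Zhang \cite{Z} improved the last bound to $3n/2+O(\log n)$.

The known hardness results concern a permutation that is supplied with the input. We write $\RTIME$ for the problem of deciding whether $\rt(G,\pi)\le k$. Banerjee and Richards \cite{BR} and Kawahara, Saitoh, and Yoshinaka \cite{KSY} proved that $\RTIME$ is NP-complete for each fixed $k\ge3$. Aichholzer et al.\ \cite{A+} proved that it is NP-complete on trees when $k$ is part of the input. These results do not determine the complexity of $\rt(G)$, because a permutation that encodes a hard problem need not be the one that takes the most steps.

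We write $\RN$ for the problem of deciding whether $\rt(G)\le k$. It asks whether \emph{for every} permutation \emph{there is} a short routing, so it belongs to $\ptc$. To our knowledge, its complexity has been open since the parameter was introduced; we know of no earlier proof that it is NP-hard or coNP-hard. In Section 4, we prove that $\RN$ is $\ptc$-complete, even for fixed $k\ge53$. In particular, unless $\mathrm{NP}=\mathrm{coNP}$, neither upper bounds nor lower bounds on the routing number have short certificates in general.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Problem & Question & Complexity\\
\hline\hline
$\RTIME$ & Given $G,\pi,k$: is $\rt(G,\pi)\le k$? & NP-complete \cite{BR,KSY}\\
\hline
$\FLEX$ & Given a network: is it flexible? & $\ptc$-complete (Section 3)\\
\hline
$\RN$ & Given $G,k$: is $\rt(G)\le k$? & $\ptc$-complete (Section 4)\\
\hline
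$\RN$, fixed $k\ge53$ & Given $G$: is $\rt(G)\le k$? & $\ptc$-complete (Section 4)\\
\hline
\end{tabular}
\end{center}
\caption{The decision problems and their complexity}
\end{figure}

\begin{description}
\item[Overview] Section 2 develops tools for routing in graphs with large cliques. Section 3 introduces $\FLEX$, a problem about disjoint paths, and proves it $\ptc$-complete. Section 4 combines the two and reduces $\FLEX$ to $\RN$. Section 5 lists some questions that remain.
\end{description}

An example shows how we control the maximum over all permutations. Suppose that a clique on $q+1$ vertices is attached to the rest of a graph through just one of its vertices. The clique can take in a new pebble and keep it only once in every two steps, so replacing its contents takes at least $2q+1$ steps. If the first of the new pebbles is late, then the whole routing is late. Now let $q$ be large compared with the time needed to rearrange the rest of the graph. Almost every pebble then has time to spare, and what matters is whether several such cliques can all be supplied promptly at the start (and, symmetrically, at the end). We arrange that a permutation can obstruct this supply only by choosing values for the universal variables of a formula.

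\section{Routing through Cliques}

We begin with a fact from \cite{ACG}.

\begin{prop}\label{pro:clique}
Any permutation of the pebbles on a clique can be routed in two steps.
\end{prop}

\begin{proof}
Treat the cycles of the permutation separately. The cycle $i\mapsto i+1$ on $\mathbb{Z}_r$ is the involution $i\mapsto-i$ followed by the involution $i\mapsto1-i$.
\end{proof}

A large clique also gives a short routing for vertices that lie near it. A \emph{tail} of a clique $K$ is a path, disjoint from $K$, with an end that is adjacent to every vertex of $K$.

\begin{lem}[Tail Lemma]\label{lem:tail}
Suppose that $V(G)$ is partitioned into a clique $K$ and tails of $K$ with at most $\ell$ vertices each, where $\ell\ge1$. If $|K|\ge2\,|V(G)\setminus K|$, then $\rt(G)\le4\ell$.
\end{lem}

\begin{proof}
The two halves of a path on $2r$ vertices can trade places in $2r-1$ steps, with each half keeping its order. Indeed, number the pebbles of each half from the middle outwards, and swap the $i$th pebble of one half with the $j$th pebble of the other in step $i+j-1$.

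Fix a permutation and let $m=|V(G)\setminus K|$. At most $m$ pebbles start in $K$ and end outside it, so at least $m$ pebbles both start and end in $K$. Assign to each tail $P$ an ordered list of $|V(P)|$ of these pebbles, using disjoint lists for different tails. Extend $P$ into $K$ through the starting vertices of its listed pebbles, in order, and let the two halves of the extended path trade places. Done for all tails at once, this takes at most $2\ell-1$ steps.

Now do the same starting from the final placement, extending the tails through the destinations of the listed pebbles. The two placements so obtained agree outside $K$. By Proposition \ref{pro:clique}, two steps lead from the first to the second. The total number of steps is at most $2(2\ell-1)+2$.
\end{proof}

We next consider cliques that are difficult to enter.

\begin{defn}
A \emph{room} is a clique $R$ with a designated vertex, its \emph{gate}, such that no other vertex of $R$ has a neighbor outside $R$. The other vertices form the \emph{interior} of $R$. An \emph{exchange} is a swap between the gate and a vertex outside $R$.
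\end{defn}

\begin{lem}[Entry Lemma]\label{lem:entry}
Let $R$ be a room with $q+1$ vertices, and suppose that all pebbles destined for $R$ start outside $R$. In any routing with $k$ steps, one of these pebbles is on the gate at some time no later than $k-2q$.
\end{lem}

\begin{proof}
For each of the $q+1$ pebbles, consider the last step in which it enters $R$. These steps are distinct. No two are consecutive, since an exchange in step $j+1$ removes the pebble that entered in step $j$. Hence the earliest is at most $k-2q$.
\end{proof}

Conversely, a room can make an exchange in every second step, in an almost arbitrary order, and still sort its contents.

\begin{defn}\label{def:timetable}
Fix a permutation and a room $R$. Let $x_1,\ldots,x_s$ and $y_1,\ldots,y_s$ be lists of pebbles. Begin with the set of pebbles that start in $R$, replace $x_1$ by $y_1$, then replace $x_2$ by $y_2$, and so on. The two lists form a \emph{timetable} for $R$ if
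\begin{enumerate}
\item just before the $j$th replacement, the set contains $x_j$ and does not contain $y_j$;
\item $x_{j+1}\ne y_j$ for $j<s$;
\item $x_1$ starts on the gate and $y_s$ is destined for the gate; and
\item the final set consists of the pebbles destined for $R$, and each of them occurs among $y_1,\ldots,y_s$.
\end{enumerate}
\end{defn}

\begin{lem}[Timetable Lemma]\label{lem:timetable}
Given a timetable for $R$, we can choose swaps inside $R$, using the gate only in even steps, with the following property. If the exchanges of $R$ occur in steps $1,3,\ldots,2s-1$ and the $j$th exchange brings in $y_j$, then the $j$th exchange takes out $x_j$, and at time $2s-1$ every pebble destined for $R$ is on its destination.
\end{lem}

\begin{proof}
Let $j<s$. At time $2j-1$, the pebble $y_j$ is on the gate and $x_{j+1}$ is in the interior. Swap them in step $2j$. Suppose that $y_j$ never leaves $R$ again. Then it is destined for $R$ and differs from $y_s$, so its destination is in the interior. If it is not yet there, swap it with the pebble on its destination in step $2j+1$.

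A pebble placed in this way is never moved again. Indeed, each later swap involves only the gate, a pebble that is about to leave, or a newly arrived pebble and the destination of that pebble. By (3) and (4), every pebble destined for the interior is placed, and the last exchange places $y_s$.
\end{proof}

\section{Network Flexibility}

A \emph{network} is a graph whose vertices are divided into four classes $I,U,V,O$, with edges only between consecutive classes. The vertices of $I$ are \emph{inputs} and those of $O$ are \emph{outputs}; we assume that both classes are nonempty. A \emph{route} from an input $a$ to an output $o$ is a path $auvo$ with $u\in U$ and $v\in V$.

A \emph{request} is a function $f\colon O\to I$. It is \emph{met} by choosing, for each output $o$, a route from $f(o)$ to $o$, so that no two chosen routes share a vertex of $U\cup V$. The network is \emph{flexible} if every request can be met, and $\FLEX$ is the problem of recognizing flexible networks.

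A $3$CNF formula whose variables are divided into universal and existential ones is \emph{valid} if every assignment to the universal variables extends to a satisfying assignment. Deciding validity is $\ptc$-complete \cite{S,W}. We need this for formulas in which each literal belongs to at most two clauses, a restriction also found in Milans and Clark \cite[Section 5]{MC}. It follows from the standard device of Tovey \cite{T}: replace the $d$ occurrences of a variable $z$ by new existential variables $z_1,\ldots,z_d$, and add clauses for the implications $z\to z_1\to\cdots\to z_d\to z$.

Given such a formula $\phi$, we construct a network $N(\phi)$. We regard clauses as sets of literals, and we call the edges between $U$ and $V$ created in (1) and (2) \emph{links}.
\begin{enumerate}
\item For each literal $\lambda$, create $u_\lambda\in U$ and $v_\lambda\in V$, joined by a link $e_\lambda$.
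\item For each clause $C$ and each $\lambda\in C$, create a link $e_{C,\lambda}$. If $C$ is the first clause containing $\lambda$, this link joins $u_\lambda$ to a new vertex of $V$. If $C$ is the second, it joins a new vertex of $U$ to $v_\lambda$.
\item Create one output for each variable and one for each clause. Each output \emph{owns} one or two inputs, and each input has a \emph{menu} of links, as follows.
\begin{itemize}
\item The output of a universal variable $z$ owns two inputs, with menus $\{e_z\}$ and $\{e_{\bar z}\}$.
\item The output of an existential variable $z$ owns one input, with menu $\{e_z,e_{\bar z}\}$.
\item The output of a clause $C$ owns one input, with menu $\{e_{C,\lambda}:\lambda\in C\}$.
\end{itemize}
For each link on the menu of an input, join its end in $U$ to that input and its end in $V$ to the owner of that input.
\item For each input $a$ and each output $o$ that does not own $a$, add a \emph{private} route from $a$ to $o$ through two new vertices.
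\end{enumerate}

\begin{prop}\label{pro:menu}
The middle edges of the routes from an input $a$ to its owner $o$ are exactly the links on the menu of $a$.
\end{prop}

\begin{proof}
Every link on the menu gives a route. Conversely, let $auvo$ be a route. The inner vertices of a private route lie on no other route, so $uv$ is a link. If $o$ is the output of a variable, then $u=u_\lambda$ with $e_\lambda$ on the menu, and $v=v_\mu$ for some literal $\mu$. Since $u$ and $v$ are adjacent, $\mu=\lambda$.

If $o$ is the output of a clause $C$, then $u$ lies on some link $e_{C,\lambda}$ and $v$ lies on some link $e_{C,\mu}$. If $u$ or $v$ was created in (2), then it lies on only one link, and so $uv$ is on the menu. Otherwise $u=u_\lambda$ and $v=v_\mu$, and again $\mu=\lambda$. This would make $C$ both the first and the second clause containing $\lambda$, which is impossible.
\end{proof}

\begin{thm}\label{thm:flex}
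$\FLEX$ is $\ptc$-complete.
\end{thm}

\begin{proof}
Membership in $\ptc$ follows from the definition. We show that $\phi$ is valid if and only if $N(\phi)$ is flexible. The use of $e_\lambda$ will mean that $\lambda$ is false.

($\Longrightarrow$). Let $f$ be a request. If the output of a universal variable requests an input that it owns, with menu $\{e_\lambda\}$, then make $\lambda$ false. Set the other universal variables arbitrarily, and extend to a satisfying assignment. An output that does not own its requested input uses the private route. Each remaining variable output uses the link $e_\lambda$ of its false literal, and each remaining clause output uses a link $e_{C,\lambda}$ with $\lambda$ true. The link $e_{C,\lambda}$ meets no link other than $e_\lambda$, and distinct links created in (1) are disjoint. Hence $f$ is met.

($\Longleftarrow$). Fix an assignment to the universal variables. Let every output request an input that it owns; for a universal variable, choose the input whose menu contains the link of the false literal. Meet this request. By Proposition \ref{pro:menu}, each variable output uses a link $e_\lambda$, and making these literals false extends the assignment. Each clause $C$ uses a link $e_{C,\lambda}$. Then $e_\lambda$ is unused, so $\lambda$ is true and $C$ is satisfied.
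\end{proof}

\section{Complexity of Routing Number}

Fix an integer $q\ge23$ and a network with classes $I,U,V,O$, where $O=\{1,\ldots,n\}$. Set
\[
k=2q+7\qquad\text{and}\qquad t=3n(q+1).
\]
We construct a graph $G$ such that $\rt(G)\le k$ if the network is flexible, and $\rt(G)\ge k+2$ if it is not. Each output is represented by a room. The network supplies these rooms with shortcuts that save two steps.

\subsection{The Underlying Graph}

The \emph{underlying graph} has eight layers $L_1,\ldots,L_8$, and all of its edges join consecutive layers. It consists of three parts.

\begin{description}
\item[Towers] For each input $a$ there is a \emph{tower} $T_a$ with $t$ vertices in each of $L_5,L_6,L_7,L_8$. Any two vertices of $T_a$ in consecutive layers are adjacent. The layers $L_5,\ldots,L_8$ contain no other vertices.
\item[Network vertices] We put $U$ in $L_4$ and $V$ in $L_3$, keeping the edges between them. For each output $i$ we put a \emph{door} $w_i$ in $L_2$ and join it to the neighbors of $i$ in $V$. For each edge $au$ of the network with $a\in I$, we join $u$ to every vertex of $T_a\cap L_5$.
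\item[Plain vertices] For $j=4,3,2,1$ in turn, we add $|L_{j+1}|$ \emph{plain} vertices to $L_j$ and join each of them to every vertex of $L_{j+1}$.
\end{description}

A path is \emph{descending} if each of its edges goes from a layer to the layer with the next smaller index.

\begin{prop}\label{pro:layers}
The underlying graph has the following properties.
\begin{enumerate}
\item For $1\le j\le7$, each vertex of $L_{j+1}$ has at least $t$ neighbors in $L_j$ that are tower vertices or plain vertices.
\item The vertex set can be partitioned into descending paths that end in $L_1$.
\item If a descending path from $T_a$ to $w_i$ meets $L_4$ in $u$ and $L_3$ in $v$, then $auvi$ is a route of the network.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (1) holds by construction. For (2), match $L_{j+1}$ into $L_j$ for each $j$, within the towers when $j\ge5$ and into the plain vertices when $j\le4$. Take the union of these matchings. For (3), note that a descending path stays in its tower until it leaves $L_5$. The edges from a network vertex to the layer above it all come from edges of the network, so $v\in V$, $u\in U$, and $auvi$ is a route.
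\end{proof}

\subsection{Construction of $G$}

For each output $i$, add a room $R_i$ with $q+1$ vertices, and join its gate $c_i$ to the door $w_i$. Let $m$ be the number of vertices created so far; note that $m\ge t$. Finally, add a clique $L_0$ on $3m$ vertices, called the \emph{hub}, and join each hub vertex to every vertex of $L_1$ and to every gate. This completes $G$. It is connected, and for fixed $q$ it can be built in polynomial time.

A pebble that starts in $L_8$ needs nine steps to reach a gate through the hub, but only seven steps to reach it through a door.

\subsection{The Lower Bound}

\begin{lem}\label{lem:lower}
If $\rt(G)\le k+1$, then the network is flexible.
\end{lem}

\begin{proof}
Let $f$ be a request. Since $t\ge n(q+1)$, there is a permutation in which, for each $i$, all pebbles destined for $R_i$ start in $T_{f(i)}\cap L_8$. Route it in $k+1=2q+8$ steps. By Lemma \ref{lem:entry}, for each $i$ some pebble $p_i$ destined for $R_i$ reaches $c_i$ by time $8$.

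Consider the first time that $p_i$ is on any gate. It cannot have come from the hub, which it cannot reach before time $8$ without passing a gate. Hence it came from a door, and this time is at least $7$. Distinct gates are nonadjacent, so the gate is $c_i$. Thus $p_i$ travels from $L_8$ to $w_i$ within the underlying graph, using at most seven steps. Each move changes the layer by one, so the number of moves is even. It follows that $p_i$ makes exactly six moves, all descending. By Proposition \ref{pro:layers}(3), its path gives a route $f(i)\,u_i\,v_i\,i$.

The pebble $p_i$ enters $u_i$ in step $4$ or $5$. Suppose that $u_i=u_j$ with $i\ne j$. Then one of $p_i,p_j$ enters this vertex in step $4$ and the other enters it in step $5$. The second swap moves the first pebble back up to $L_5$, a contradiction. The same argument with steps $5$ and $6$ shows that $v_1,\ldots,v_n$ are distinct. Hence these routes meet $f$.
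\end{proof}

\subsection{The Timetables}

For the upper bound, assume that the network is flexible and let $\pi$ be any permutation of $V(G)$. We first decide when pebbles enter and leave the rooms.

Form a bipartite multigraph with a left node and a right node for each room, and with an edge for each pebble that starts or ends in the interior of a room. If the pebble starts in the interior of $R_i$, then the left end of its edge is the left node of $R_i$; otherwise it is a new node. The right end is defined in the same way from the destination. The maximum degree is $q$. By K\"onig's theorem \cite{K}, which states that a bipartite multigraph of maximum degree $q$ has a proper edge coloring with $q$ colors, we may properly color the edges with $1,\ldots,q$. (This use of edge colorings is classical in permutation routing; compare the treatment of product graphs in \cite{ACG}.)

For each room $R_i$, we name the following pebbles.
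\begin{itemize}
\item $a_{i,j}$ is the pebble of color $j$ that starts in the interior of $R_i$.
\item $b_{i,j}$ is the pebble of color $j$ that is destined for the interior of $R_i$.
\item $g_i$ starts on the gate $c_i$, and $h_i$ is destined for $c_i$.
\item $z_{i,1},z_{i,2},z_{i,3}$ are \emph{spare} pebbles, which both start and end in the hub.
\end{itemize}
At least $2m$ pebbles both start and end in the hub, so we can choose $3n$ distinct spares. A pebble is \emph{scheduled} if it is a spare, starts in a room, or ends in a room. There are at most $2n(q+1)+3n\le t$ scheduled pebbles.

The room $R_i$ makes $q+4$ exchanges, one in each odd step, according to the following table.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|}
\hline
step & $1$ & $3$ & $5$ & $7$ & $9$ & $\cdots$ & $k-6$ & $k-4$ & $k-2$ & $k$\\
\hline
leaves & $g_i$ & $a_{i,1}$ & $a_{i,2}$ & $a_{i,3}$ & $a_{i,4}$ & $\cdots$ & $a_{i,q}$ & $z_{i,3}$ & $z_{i,2}$ & $z_{i,1}$\\
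\hline
enters & $z_{i,1}$ & $z_{i,2}$ & $z_{i,3}$ & $b_{i,1}$ & $b_{i,2}$ & $\cdots$ & $b_{i,q-2}$ & $b_{i,q-1}$ & $b_{i,q}$ & $h_i$\\
\hline
\end{tabular}
\end{center}

Thus $a_{i,j}$ leaves in step $2j+1$ and $b_{i,j}$ enters in step $2j+5$. A pebble that both starts and ends in rooms, whether in the same room or not, leaves at least four steps before it enters. This holds for pebbles traveling between interiors because they have a single color. It holds for the others because $g_i$ leaves in step $1$ and $h_i$ enters in step $k$.

It follows that the two rows form a timetable for $R_i$, and that each pebble is outside all rooms just before it is due to enter one. Rooms only ever contain scheduled pebbles. Moreover, the table read backwards has the same form for $\pi^{-1}$, with the same spares and with color $j$ renamed $q+1-j$.

We may now treat each room as a box that, in each odd step, releases the pebble listed in the row ``leaves.'' An \emph{outer routing} is a sequence of matchings with no edge inside a room, such that no gate is matched in an even step and, in each odd step, each gate is matched with the vertex holding the pebble listed in the row ``enters.'' By Lemma \ref{lem:timetable}, it suffices to find an outer routing with $k$ steps that brings every pebble destined for a vertex outside the rooms to its destination.

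\subsection{The Opening}

Flexibility is needed only in the first few steps and, by symmetry, in the last few.

\begin{lem}[Opening Lemma]\label{lem:opening}
The first nine steps of an outer routing can be chosen so that, at time $9$, every scheduled pebble is in a room or in the hub.
\end{lem}

\begin{proof}
Call $i$ \emph{distant} if $b_{i,1}$ starts in a tower. For distant $i$, let $f(i)$ be the input whose tower contains this starting vertex, and define $f$ arbitrarily on the other outputs. By flexibility, there are routes $f(i)\,u_i\,v_i\,i$ in which all the $u_i$ and $v_i$ are distinct.

Call a vertex of $L_0\cup\cdots\cup L_8$ \emph{fresh} if it is not a network vertex and no scheduled pebble starts on it. We choose descending paths of three kinds.
\begin{itemize}
\item For each distant $i$, an \emph{express path} goes from the starting vertex of $b_{i,1}$ down through its tower and then through $u_i,v_i,w_i$.
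\item For each distant $i$, a \emph{return path} goes from $w_i$ through $L_1$ to the hub.
\item For every other scheduled pebble that starts in the underlying graph, an \emph{ordinary path} goes from its starting vertex to the hub.
\end{itemize}
Apart from the first vertices of the paths and the vertices $u_i,v_i,w_i$, we use only fresh vertices, and we use none of them twice. This can be done greedily. A scheduled pebble that starts in the underlying graph is destined for a room, so there are at most $n(q+1)$ such pebbles and at most $n(q+2)$ paths. Thus fewer than $t$ vertices are excluded in each of $L_1,\ldots,L_7$, and Proposition \ref{pro:layers}(1) applies. In the hub, at most $2t<3m$ vertices are excluded.

A pebble with an ordinary path begins to move in step $1$ and does not pause. If it starts in $L_j$, then it reaches the hub in step $j$. A pebble with an express path that starts in $L_j$ waits for $8-j$ steps and then moves without pause. It enters $u_i,v_i,w_i$ in steps $4,5,6$. In step $7$ it is exchanged into $R_i$, which puts $a_{i,3}$ on $w_i$. In steps $8$ and $9$, the pebble $a_{i,3}$ follows the return path to the hub.

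These movements do not interfere with one another. If $u_i$, $v_i$, or $w_i$ lies on an ordinary path, then it is the first vertex of that path and is used for it only in step $1$. Each swap along a path therefore displaces only an unscheduled pebble. Each hub vertex on a path takes part in just one swap of that path, and until then it holds its original, unscheduled pebble. Hence a scheduled pebble that is in the hub stays on its vertex until an exchange takes it.

It remains to check that the other exchanges can be made. Every gate is adjacent to the whole hub, and different rooms are due different pebbles. So it is enough that each pebble be in the hub before it is due.
\begin{itemize}
\item The pebbles due in steps $1,3,5$ are spares, which start in the hub. In particular, all pebbles that leave rooms in these steps are put in the hub.
\item Suppose that $i$ is not distant. Then $b_{i,1}$, which is due in step $7$, starts in the hub, in $L_1\cup\cdots\cup L_4$, or in a room. It is in the hub by time $4$, since in the last case it leaves its room by step $3$.
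\item The pebble $b_{i,2}$ is due in step $9$. If it starts in a room, then it is in the hub by time $5$. Otherwise it starts in the hub or follows an ordinary path, and it is in the hub by time $8$.
\end{itemize}
By time $9$, every scheduled pebble that started in the underlying graph has reached the hub or a room, and every pebble that has left a room has reached the hub. The lemma follows.
\end{proof}

\subsection{$\RN$ is $\ptc$-complete}

We now join an opening to a reversed opening.

\begin{lem}\label{lem:upper}
If the network is flexible, then $\rt(G)\le k$.
\end{lem}

\begin{proof}
Fix $\pi$ and the timetables above. Lemma \ref{lem:opening} gives steps $1,\ldots,9$ of an outer routing. Let $A$ be the resulting placement of the pebbles outside the rooms.

Apply the same lemma to $\pi^{-1}$, with the timetables read backwards, and reverse the steps obtained. This gives steps $k-8,\ldots,k$ of an outer routing. They lead to the required final placement from a placement $B$, at time $k-9$, of the pebbles that the timetables leave outside the rooms at that time. In both $A$ and $B$, all scheduled pebbles lie in the hub. It remains to pass from $A$ to $B$ in steps $10,\ldots,k-9$.

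The number $r$ of scheduled pebbles outside the rooms is the same at all times, and $r\le t\le m$. Choose a set $Z$ of $r$ hub vertices that hold no scheduled pebble in either $A$ or $B$. This is possible because the hub has $3m$ vertices. Steps $10$ and $k-9$ are even, so they contain no exchanges.

In step $10$, use a matching in the hub to move the scheduled pebbles of $A$ onto $Z$. In each odd step from $11$ to $k-10$, swap each gate with the vertex of $Z$ that holds the pebble due to enter its room. These swaps can always be made, because the scheduled pebbles outside the rooms continue to occupy exactly $Z$. They also determine the arrangement of the pebbles on $Z$ at time $k-10$. Let $M$ be the matching that joins each vertex of $Z$ to the hub vertex on which its pebble lies in $B$. We use $M$ in step $k-9$.

Let $G'$ be the subgraph induced by $(L_0\setminus Z)\cup L_1\cup\cdots\cup L_8$, and let $B'$ be the placement obtained by applying $M$ to $B$. At time $10$, the unscheduled pebbles occupy exactly $V(G')$, and they also occupy exactly $V(G')$ in $B'$. The clique $L_0\setminus Z$ has at least $2m$ vertices. By Proposition \ref{pro:layers}(2), the other vertices of $G'$, of which there are at most $m$, are partitioned into tails with at most eight vertices each. Lemma \ref{lem:tail} gives $\rt(G')\le32$.

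The range $11,\ldots,k-10$ contains $k-20\ge33$ steps, and the exchanges in this range use no vertex of $G'$. We can therefore bring the unscheduled pebbles to their positions in $B'$ during these steps. Step $k-9$ then produces $B$. This completes the outer routing, and Lemma \ref{lem:timetable} extends it to a routing of $\pi$ with $k$ steps.
\end{proof}

\begin{thm}\label{thm:gap}
For every fixed odd $k\ge53$, it is $\ptc$-hard to distinguish connected graphs with $\rt(G)\le k$ from connected graphs with $\rt(G)\ge k+2$.
\end{thm}

\begin{proof}
Take $q=(k-7)/2$, and combine Theorem \ref{thm:flex} with Lemmas \ref{lem:lower} and \ref{lem:upper}.
\end{proof}

\begin{thm}
$\RN$ is $\ptc$-complete, and it remains $\ptc$-complete for every fixed $k\ge53$.
\end{thm}

\begin{proof}
If $k\ge3|V(G)|$, then the answer is yes \cite{ACG}. Otherwise, a permutation and a list of $k$ matchings have polynomial size, and we can check in polynomial time whether the list routes the permutation. Hence $\RN$ is in $\ptc$. For hardness, apply Theorem \ref{thm:gap} to whichever of $k$ and $k-1$ is odd.
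\end{proof}

The case $k=53$ of Theorem \ref{thm:gap} also limits approximation.

\begin{cor}
It is $\ptc$-hard to approximate $\rt(G)$ within any factor less than $55/53$. In particular, the routing number has no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
\end{cor}

\section{Conclusions}

Routing one permutation in a fixed number of steps is NP-complete. We have shown that asking this of every permutation raises the complexity by a full level of the polynomial hierarchy. Thus, unless the hierarchy collapses, even an NP oracle does not suffice to compute the routing number in polynomial time. Under the same assumption, there is no efficient way to produce a short list of permutations that always contains a slowest one, since such a list would put $\RN$ in NP.

We have not tried to optimize the constant $53$. At the other end of the range, $\rt(G)\le2$ holds exactly when $G$ is complete. Indeed, if a transposition $(u\,v)$ is a product of two involutions, then both commute with it and so preserve $\{u,v\}$; one of them must then swap $u$ and $v$. Our results leave open the fixed values $3\le k\le52$, and also the best ratio within which $\rt(G)$ can be approximated.

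Our graphs contain large cliques, which the proof of the upper bound uses throughout. The graphs that arise as interconnection networks are usually sparse. It would be interesting to know whether $\RN$, with $k$ part of the input, remains $\ptc$-complete for graphs of bounded degree, and whether it is hard for trees.

\begin{thebibliography}{ACG}

\bibitem[A+]{A+} O. Aichholzer, E.D. Demaine, M. Korman, A. Lubiw, J. Lynch, Z. Mas\'arov\'a, M. Rudoy, V. Vassilevska Williams, and N. Wein, \emph{Hardness of token swapping on trees}, Proc. 30th European Symposium on Algorithms (ESA), 2022.

\bibitem[ACG]{ACG} N. Alon, F.R.K. Chung, and R.L. Graham, \emph{Routing permutations on graphs via matchings}, SIAM J. Discrete Math. 7 (1994), 513--530.

\bibitem[BR]{BR} I. Banerjee and D. Richards, \emph{New results on routing via matchings on graphs}, Proc. Fundamentals of Computation Theory (FCT), 2017.

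\bibitem[CSU]{CSU} A.M. Childs, E. Schoute, and C.M. Unsal, \emph{Circuit transformations for quantum architectures}, Proc. Theory of Quantum Computation, Communication and Cryptography (TQC), 2019.

\bibitem[KSY]{KSY} J. Kawahara, T. Saitoh, and R. Yoshinaka, \emph{The time complexity of permutation routing via matching, token swapping and a variant}, J. Graph Algorithms Appl. 23 (2019), 29--70.

\bibitem[K]{K} D. K\"onig, \emph{\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre}, Math. Ann. 77 (1916), 453--465.

\bibitem[MC]{MC} K. Milans and B. Clark, \emph{The complexity of graph pebbling}, arXiv:math/0503698, 2005.

\bibitem[S]{S} L.J. Stockmeyer, \emph{The polynomial-time hierarchy}, Theoret. Comput. Sci. 3 (1976), 1--22.

\bibitem[T]{T} C.A. Tovey, \emph{A simplified NP-complete satisfiability problem}, Discrete Appl. Math. 8 (1984), 85--89.

\bibitem[W]{W} C. Wrathall, \emph{Complete sets and the polynomial-time hierarchy}, Theoret. Comput. Sci. 3 (1976), 23--33.

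\bibitem[Z]{Z} L. Zhang, \emph{Optimal bounds for matching routing on trees}, SIAM J. Discrete Math. 12 (1999), 64--77.

\end{thebibliography}

\end{document}
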